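\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib,algorithm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}

\title{The smallest platform trial that controls the family-wise error, and the price of not pre-planning its arms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many platform designs control the family-wise error rate, but it has not been known how few patients such a trial can use, or how much is gained by fixing the number of arms in advance. We answer both questions, up to a logarithmic remainder, for normal outcomes under continuous monitoring. Let $I=2\sigma^2\log(1/\beta)/\delta^2$, where $1-\beta$ is the power required at effect $\delta$. Consider all adaptive designs with $K$ treatments and a shared control that control the family-wise error rate and make at most one false claim on average under the global null. Their smallest expected sample size under that null is
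\[
KI+2I\sqrt K+O(\log K).
\]
The significance level affects only the remainder. For trials that do not know how many arms will arrive, we determine all attainable sample size curves to the same accuracy. One design uses $KI+2\sqrt2\,I\sqrt K+O(\log K)$ patients for every $K$, and the constant $2\sqrt2$ cannot be improved. In contrast, designs with a fixed number of equal stages need at least of order $K\log K$ patients.
\end{abstract}

\section{Introduction}

A platform trial tests a succession of treatments against one control, and its main statistical attraction is that it should need fewer patients than separate trials. When the family-wise error rate (FWER) has to be controlled, each new arm has two opposite effects. It spreads the cost of the control group, and it raises the evidence demanded of every treatment. For designs with fixed sample sizes the second effect eventually wins, because the number of patients per arm grows like the logarithm of the number of arms.

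Several methods combine FWER control with interim analyses. \citet{Magirr} extended the test of \citet{Dunnett} to multi-arm multi-stage (MAMS) trials, and \citet{Wason} searched numerically for MAMS boundaries with small expected sample size. \citet{Burnett} allowed unplanned additions through the conditional error principle. \citet{G21} noted that arms added in this way may lack power. They gave a design that guarantees both FWER and power when the additions are pre-planned, and showed in an example that it improves on separate trials; see also \citet{G23}. Online methods avoid fixing the number of arms \citep{Robertson,Yao}, and \citet{Bofill} optimised allocation ratios for given estimators. These works construct designs or optimise within a family. They leave open the minimum over all designs, and hence the true cost of FWER control and the true value of pre-planning.

Some first-order answers are known in related problems. Sequential sampling can remove the logarithm of the number of hypotheses in sparse recovery \citep{Malloy} and in selecting a good arm \citep{EvenDar,Hassidim}, where no control mean has to be estimated. First-order optimal procedures are also known when error probabilities tend to zero with the number of arms fixed, both for independent streams \citep{Song} and with a control \citep{Russac}. At fixed error rates and with many arms, however, the shared control and the pre-planning turn out to matter only in the second term.

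In this work we find that term, with a logarithmic remainder, for any state of prior knowledge about the number of arms. The lower bound uses the change of measure of \citet{Wald}, in the multi-arm form familiar from \citet{Kaufmann}. The main step is to show that it can be attained although the control mean is unknown. Our design screens and then confirms, as in \citet{Thall}, and screens with a one-sided boundary of the kind studied by \citet{Robbins}. Its new ingredient is a futility boundary whose slope is taken from the earlier treatment arms and whose intercept is a quadratic function of their disagreement with the control.

We study two settings: (i) the number of arms is pre-planned; (ii) the trial is open-ended. Section~\ref{sec:method} gives the design and the main theorem. Section~\ref{sec:compare} compares the optimum with existing designs, and Section~\ref{sec:robust} derives the price of not pre-planning.

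\section{Method}\label{sec:method}

\subsection{Setting}

There are $K$ treatments and a control, labelled $0$. Outcomes are normal with means $\mu_0,\dots,\mu_K$ and known variance $\sigma^2$. We use the Brownian model, in which sample sizes are real numbers and the sum of the first $t$ outcomes on arm $k$ is
\[
S_k(t)=\mu_kt+\sigma W_k(t),
\]
for independent standard Brownian motions $W_k$. The effects are $\theta_k=\mu_k-\mu_0$ and the hypotheses are $H_{0k}:\theta_k\le0$. Under the global null $H_G$ all the means equal some fixed, arbitrary value. We write $P_G$ and $E_G$ for the corresponding probability and expectation.

A \emph{design} consists of almost surely finite sample sizes $N_0,\dots,N_K$ and a set $\D\subseteq\{1,\dots,K\}$ of rejected hypotheses. The only restriction is that it does not use unobserved data. That is, for all $t_0,\dots,t_K$ and every set $D$, the event
\[
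\{N_0\le t_0,\ \dots,\ N_K\le t_K,\ \D=D\}
\]
is determined by the paths $S_k$ on $[0,t_k]$ and an independent randomisation. Any entry times, interim analyses and response-adaptive allocations are allowed, as are non-concurrent controls. The total sample size is $N=\sum_{k=0}^KN_k$.

Fix $\alpha,\beta\in(0,1)$, an interesting effect $\delta$ and an uninteresting effect $\theta_0$, with $0<\theta_0<\delta$. A design is \emph{valid} if it has the following properties.
\begin{itemize}
\item[(a)] For all means, the probability of rejecting a true $H_{0k}$ is at most $\alpha$.
\item[(b)] For each $k$, $P(k\in\D)\ge1-\beta$ whenever $\theta_k\ge\delta$ and $\theta_j\le\theta_0$ for all other treatments $j$.
\item[(c)] $E_G|\D|\le1$.
\end{itemize}
Condition (c) is automatic if at most one treatment is recommended, as in \citet{G21}. It also holds for Bonferroni designs. Its purpose is to exclude designs that save patients by occasionally declaring all treatments effective without collecting data.

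In the pre-planned setting any valid design may be used. An \emph{open-ended design} is a sequence of valid designs, one for each $K=1,2,\dots$, each continuing the previous one. More precisely, passing from $K$ to $K+1$ does not change the sample sizes or decisions for treatments $1,\dots,K$, and does not decrease $N_0$. Thus each treatment is settled without waiting to learn whether another will follow. We consider only designs with $E_GN<\infty$.

Throughout,
\[
\ell=\log(1/\beta),\qquad I=\frac{2\sigma^2\ell}{\delta^2}.
\]
Constants $C$, and those implied by $O(\cdot)$, depend only on $\alpha,\beta,\delta,\theta_0$ and $\sigma$.

\subsection{The proposed design}

In this subsection and in all proofs we rescale so that $\sigma=\delta=1$. Sample sizes are then in units of $\sigma^2/\delta^2$, with $I=2\ell$ and $0<\theta_0<1$.

A \emph{control schedule} is a sequence $x=(x_k)$ with $0<x_1\le x_2\le\cdots$. Given a schedule, put
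\begin{gather*}
m_k=Ix_k+M(1+\log k),\qquad v_k=1/m_k,\qquad T_k=64(1+\log k),\\
\gamma_k=\frac{\alpha\beta}{2k^2},\qquad n_k=\frac{16\log(1/\gamma_k)}{(1-\theta_0)^2},\\
Q(y)=\ell(1+2y+8y^2),\qquad a=2\ell^2-8\ell,\qquad c=140(1+\ell)^3.
\end{gather*}
Here $M$ is a sufficiently large constant, which depends on neither $x$ nor $K$. The design is given in Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{Steps carried out for treatments $k=1,2,\dots$ in turn}\label{alg}
\begin{itemize}
\item[1] Enlarge the \emph{screening control group} to $m_k$ patients. Let $\hat\mu_k$ be its mean.
\item[2] If $k=1$, recruit $\rho_1=1$ to the treatment and go to Step 4. Otherwise let
\[
\tilde\mu_k=\frac{\sum_{j=1}^{k-1}S_j(\rho_j)}{\sum_{j=1}^{k-1}\rho_j},
\]
let $y_k$ be the point of $[-\frac18,\frac18]$ nearest to $\tilde\mu_k-\hat\mu_k$, and set
\[
b_k=Q(y_k)+av_k+cv_k^2+2/k.
\]
\item[3] Define
\begin{align*}
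\tau_k&=\inf\{t:S_k(t)\le(\hat\mu_k+y_k+\tfrac12)t-b_k\},\\
\rho_k&=\min\big[1,\ \inf\{t:S_k(t)\le(\tilde\mu_k+\tfrac12)t-\ell/2\}\big].
\end{align*}
Recruit $\max\{\rho_k,\min(\tau_k,T_k)\}$ to treatment $k$. If $\tau_k\le T_k$, drop it and move to the next treatment.
\item[4] Randomise $n_k$ new patients to treatment $k$ and, concurrently and at the same rate, $n_k$ to control. Reject $H_{0k}$ if the difference between their means exceeds $(1+\theta_0)/2$. These controls are not added to the screening group.
\end{itemize}
\end{algorithm}

Under $H_G$, and once many treatments have been tested, they estimate the common mean much more precisely than a control group of size of order $\sqrt k$. The slope of the futility boundary is therefore normally taken from them. Their effects need not be zero, so the intercept has to protect the power. The linear term of $Q$ does this to first order. The quadratic term supplies the remaining protection, and its average cost $8\ell v_k$ is subtracted through $a$. The times $\rho_k$ ignore the control data, which makes $\tilde\mu_k$ and $\hat\mu_k$ independent.

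When $K$ is known there is also a \emph{single-recommendation version}. It uses $\gamma_k=\alpha\beta/(2K^2)$ and ends the trial at the first rejection.

\subsection{Strong control of FWER and power}

\begin{theorem}\label{thm:valid}
For every control schedule, Algorithm~\ref{alg} is an open-ended design. In particular, it controls the FWER in the strong sense for every $K$. Whatever the effects of the other treatments, a treatment with $\theta_k\ge\delta$ is declared effective with probability at least $1-\beta$, and a treatment with $\theta_k\le0$ uses at most $C$ patients on average in Steps 2--4. The single-recommendation version is also valid.
\end{theorem}

Web Appendix A contains the proof. These error guarantees involve no large-$K$ approximation.

\subsection{Expected sample size}

For a control schedule $x$ define
\begin{equation}\label{eq:B}
B_K(x)=I\Big(K+x_K+\sum_{k=1}^K\frac1{x_k}\Big).
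\end{equation}
The three terms are the cost of screening against a known control mean, the size of the control group, and the extra screening caused by the error in the control mean. Our main result is that these curves describe the best that any design can do.

\begin{theorem}\label{thm:main}
There is a constant $C$ for which the following hold.
\begin{itemize}
\item[(i)] For every schedule $x$ and every $K$, both versions of Algorithm~\ref{alg} satisfy
\[
E_GN\le B_K(x)+C(1+\log K).
\]
\item[(ii)] Every valid design with $K$ treatments satisfies
\[
E_GN\ge KI+2I\sqrt K-C(1+\log K).
\]
\item[(iii)] For every open-ended design there is a schedule $x$ such that, for all $K$,
\[
E_GN\ge B_K(x)-C(1+\log K).
\]
\end{itemize}
\end{theorem}

Part (i) is proved in Web Appendix B, and parts (ii) and (iii) in Web Appendix C.

\begin{corollary}\label{cor:pre}
For $K\ge2$, the infimum of $E_GN$ over valid pre-planned designs is
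\[
KI+2I\sqrt K+O(\log K).
\]
The same is true over valid designs that recommend at most one treatment.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main}(ii), and Theorem~\ref{thm:main}(i) with $x_k=\sqrt K$ for all $k$.
\end{proof}

The design in this proof gives about $I$ patients to each treatment and $I\sqrt K$ to the control. The square-root allocation of \citet{Dunnett}, applied to expected sample sizes, is therefore second-order optimal among all adaptive designs. The design also takes the treatments one at a time. Hence a staggered entry pattern costs at most $O(\log K)$ patients compared with having every treatment available at the start.

\section{Comparison with other designs}\label{sec:compare}

\subsection{Competing designs}

The first competitor is a MAMS or pre-planned platform design with equally spaced analyses, as in the examples of \citet{G21}. The following bound holds for every shape of boundary.

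\begin{proposition}\label{prop:mams}
Suppose that a design recommends at most one treatment, satisfies (a), and recommends treatment $k$ with probability at least $1-\beta$ when $\theta_k=\delta$ and all other effects equal $\theta_0$. Suppose that treatment $k$ has at most $J$ stages of a fixed size $s_k$, and completes the first unless the trial has stopped with a rejection. Then
\[
E_GN\ge\frac{2\sigma^2(1-\alpha)}{J(\delta-\theta_0)^2}\,K\,\{(1-\beta)\log K-\log2\}.
\]
\end{proposition}

For fixed $J$, such designs exceed the optimum by an unbounded factor as $K$ grows.

The second competitor runs a sequential probability ratio test for each treatment against concurrent controls. It shows that, if all treatments start together, the leading term of Corollary~\ref{cor:pre} can be reached without non-concurrent data.

\begin{proposition}\label{prop:conc}
If all $K$ treatments are available at the start, there is a valid design that uses only concurrent comparisons and has
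\[
E_GN\le KI+(12\ell+48)\frac{\sigma^2}{\delta^2}\sqrt K .
\]
\end{proposition}

Both propositions are proved in Web Appendix D.

\subsection{Motivating trial}

\citet{G21} base their example on the FLAIR trial, with $\delta=-\log0.69$, $\sigma=1$, $\alpha=0.025$ and $\beta=0.2$. These values give $I=23.4$. By the inequality of \citet{Wald}, a separate two-arm trial with level $\alpha$ and power $1-\beta$ has expected size under the null of at least
\[
\frac{8\sigma^2}{\delta^2}\Big\{\alpha\log\frac{\alpha}{1-\beta}+(1-\alpha)\log\frac{1-\alpha}{\beta}\Big\}=84.7,
\]
however it is monitored. As $K\to\infty$, the best platform with FWER control therefore uses 28\% of the patients needed by the best separate trials with no multiplicity adjustment. This is a limiting figure, and it should not be read as a sample size for a trial with few arms.

\section{Robustness to an unplanned number of arms}\label{sec:robust}

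Algorithm~\ref{alg} remains valid if more or fewer arms arrive than were expected, so only its efficiency is at stake. Suppose first that nothing is known about $K$.

\begin{corollary}\label{cor:open}
With $x_k=\sqrt{2k}$, Algorithm~\ref{alg} satisfies
\[
E_GN\le KI+2\sqrt2\,I\sqrt K+C(1+\log K)\qquad\text{for all }K.
\]
Conversely, every open-ended design has
\[
\limsup_{K\to\infty}\frac{E_GN-KI}{I\sqrt K}\ge2\sqrt2 .
\]
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:main}(i), as $\sum_{k\le K}(2k)^{-1/2}\le\sqrt{2K}$.

For the second, take $x$ from Theorem~\ref{thm:main}(iii) and put $d_K=x_K+\sum_{k\le K}1/x_k$. We have $\sum_{K=k}^LK^{-3/2}\ge2(k^{-1/2}-L^{-1/2})$. The inequality between arithmetic and geometric means then gives
\begin{align*}
\sum_{K=1}^L\frac1K\,\frac{d_K}{\sqrt K}
&\ge\sum_{k=1}^L\Big\{\frac{x_k}{k^{3/2}}+\frac{2(k^{-1/2}-L^{-1/2})}{x_k}\Big\}\\
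&\ge2\sqrt2\sum_{k=1}^L\frac{(1-\sqrt{k/L})^{1/2}}{k}
\ \ge\ 2\sqrt2\,(\log L-2).
\end{align*}
The last step uses $\sqrt z\ge z$ on $[0,1]$. Dividing by $\log L$ shows that $\limsup d_K/\sqrt K\ge2\sqrt2$.
\end{proof}

Giving up pre-planning thus leaves the leading term unchanged and multiplies the second term by exactly $\sqrt2$. A similar factor arises when learning rates are tuned without knowing the horizon \citep{CBL}. Here it is a lower bound for all designs.

Usually the trial team has partial knowledge. Let $K$ be random and independent of the data, with finite mean, and put
\[
q_k=P(K\ge k),\qquad F_k=P(K\le k),\qquad u_k=q_1+\dots+q_k,\qquad u_0=0.
\]
When $q_k>0$, let $h_k$ be the slope on $[u_{k-1},u_k]$ of the least concave majorant of the points $(u_j,F_j)$, $j\ge0$. This is the non-increasing isotonic regression \citep{Barlow} of the hazard $P(K=k\mid K\ge k)$.

\begin{corollary}\label{cor:prior}
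The infimum of $E_GN$, averaged over $K$, among open-ended designs is
\[
I\,E(K)+2I\sum_{k:\,q_k>0}q_k\sqrt{h_k}+O(1+E\log K),
\]
uniformly in the distribution of $K$. To this accuracy it is attained by Algorithm~\ref{alg} with $x_k=h_k^{-1/2}$, held constant once $q_k=0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to minimise $E(x_K)+\sum_kq_k/x_k$ over schedules. Let $\hat F_k$ be the value of the majorant at $u_k$. Then $\hat F_0=0$, $F_k\le\hat F_k\le1$ and $\hat F_k-\hat F_{k-1}=q_kh_k$. With $x_0=0$,
\[
E(x_K)=\sum_k(x_k-x_{k-1})(1-F_{k-1})\ge\sum_k(x_k-x_{k-1})(1-\hat F_{k-1})=\sum_kq_kh_kx_k.
\]
Also $h_kx_k+1/x_k\ge2\sqrt{h_k}$, which gives the lower bound.

If $q_k>0$, the line through $(0,1-q_k)$ and $(u_k,1)$ lies on or above all the points. Hence $\hat F_{k-1}<1$, and so $h_k>0$. Thus $x_k=h_k^{-1/2}$ is a schedule. It gives equality in both inequalities, because the majorant changes slope only where $\hat F=F$.
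\end{proof}

The square-root rule therefore becomes an inverse square-root hazard rule. For example, if $K$ is geometric with mean $\kappa$, then $x_k=\sqrt\kappa$, and the two leading terms are those of a pre-planned trial with $\kappa$ treatments.

\section{Discussion}

We have found the minimum expected sample size of a platform trial under the global null, up to a logarithmic remainder, with or without pre-planning. Each treatment costs $I$ patients, a figure that is set by the power requirement alone. The unknown control mean costs a further $2I\sqrt K$, and ignorance of $K$ raises this to $2\sqrt2\,I\sqrt K$. The level of FWER control affects only the remainder. With many arms, it is therefore the futility rule and the size of the control group that determine efficiency. The optimal design makes no use of the correlation between the final test statistics.

Algorithm~\ref{alg} uses non-concurrent data only to drop treatments. Every rejection rests on a new, concurrently randomised comparison, so FWER control survives any additive time trend common to the arms. Its power and sample size guarantees do assume constant means. The second term under arbitrary trends remains open.

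The results have other limits. The constants in our upper bound are large and have not been optimised, so Algorithm~\ref{alg} establishes what is attainable for large $K$ and is not a recommendation for two or three arms. Optimality concerns the expected sample size under $H_G$, and the boundary is tuned to that configuration. For other configurations we prove only Theorem~\ref{thm:valid}. Finally, we assume known variance and continuous monitoring, and we have not determined the corresponding constants for a fixed grid of analyses.

\newpage
\section*{Supporting Information}

Throughout, $\sigma=\delta=1$. We use two standard facts about a Brownian motion $W$ and constants $g,b>0$. The process $W(t)+gt$ reaches $-b$ with probability $e^{-2gb}$. The process $W(t)-gt$ reaches $-b$ after mean time $b/g$.

\section*{Web Appendix A\quad Proof of FWER control and power}

Let $\varepsilon=2^{-12}$. Take $M\ge4/\varepsilon^2$ so large that, for all $0<v\le1/M$,
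\begin{equation}\tag{A.1}\label{eq:M}
|a|v+cv^2\le\frac{3\ell}8,\qquad
\frac32|a|v+v^2\le\frac{\ell}{1024},\qquad
2e^{-\varepsilon^2/(2v)}\le\frac\beta e\,(1-e^{-v^2}).
\end{equation}
One further lower bound on $M$ is imposed in Web Appendix B. We have $Q\ge7\ell/8$ on the real line and $Q\le2\ell$ on $[-\frac18,\frac18]$. Hence $\ell/2\le b_k\le\bar b:=3\ell+1$ for $k\ge2$.

We analyse the algorithm without stopping at a rejection. The single-recommendation version is an initial part of such a run, with its own values of $\gamma_k$. For $k\ge2$ put
\[
\xi_k=\hat\mu_k-\mu_0,\qquad \eta_k=\tilde\mu_k-\mu_0.
\]
By induction, $\eta_k$ depends only on the paths of treatments $1,\dots,k-1$. Given the paths of all the treatments, each block of screening controls has a fixed length and starts at a stopping time of the control path. By the strong Markov property, $\xi_k\sim N(0,v_k)$, and $\xi_k$, $\eta_k$ and $W_k$ are independent. Also
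\begin{equation}\tag{A.2}\label{eq:xi}
P(|\xi_k|>\varepsilon)\le2e^{-\varepsilon^2/(2v_k)}\le2k^{-2}.
\end{equation}
We omit the index $k$ where possible. The time $\tau$ is the first time at which
\begin{equation}\tag{A.3}\label{eq:proc}
W_k(t)+(\theta_k-\tfrac12-\xi-y)t
\end{equation}
reaches $-b$. Here $y$ is the point of $[-\frac18,\frac18]$ nearest to $\eta-\xi$. Let
\[
b^*=Q(\eta-\xi)+av+cv^2+2/k.
\]
Then $b^*>0$ always, and $b^*=b$ when $|\eta|\le\frac1{16}$ and $|\xi|\le\varepsilon$.

\begin{lemma}\label{lem:power}
If $k\ge2$ and $\theta_k\ge1$, then $P(\tau_k<\infty)\le\beta-\beta/(2k)$, whatever the other means.
\end{lemma}

\begin{proof}
Condition on $\eta$. When $|\xi|\le\varepsilon$, the drift in \eqref{eq:proc} is at least $\frac12-\xi-y>0$. The conditional probability that $\tau<\infty$ is then at most $\exp\{-(1-2\xi-2y)b\}$. We claim that
\begin{equation}\tag{A.4}\label{eq:claim}
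P(\tau<\infty,\ |\xi|\le\varepsilon\mid\eta)\le\exp(-\ell-1/k-v^2).
\end{equation}
We use the identity
\begin{equation}\tag{A.5}\label{eq:Q}
(1-2z)Q(z)=\ell(1+4z^2-16z^3).
\end{equation}

\emph{Case 1: $|\eta|\le\frac1{16}$.} On $|\xi|\le\varepsilon$ we have $y=\eta-\xi$. Put $\lambda=1-2\eta\in[\frac78,\frac98]$. The left side of \eqref{eq:claim} is at most $E(e^{-\lambda b^*}\mid\eta)$. Now
\[
Q(\eta-\xi)=Q(\eta)-2\ell(1+8\eta)\xi+8\ell\xi^2.
\]
For real $p$ and $q\ge0$,
\[
\log Ee^{p\xi-q\xi^2}=-\tfrac12\log(1+2qv)+\frac{p^2v}{2(1+2qv)}\le-qv+q^2v^2+\tfrac12p^2v .
\]
Take $p=2\ell\lambda(1+8\eta)$ and $q=8\ell\lambda$. Since $a+8\ell=2\ell^2$,
\[
\log E(e^{-\lambda b^*}\mid\eta)\le-\lambda Q(\eta)+2\ell^2\lambda v\{\lambda(1+8\eta)^2-1\}+(64\ell^2\lambda^2-\lambda c)v^2-\frac{2\lambda}k .
\]
By \eqref{eq:Q}, $\lambda Q(\eta)\ge\ell+3\ell\eta^2$. The expression in braces equals $14\eta+32\eta^2-128\eta^3$, and its absolute value is at most $16.5|\eta|$. The second term is therefore at most
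\[
38\ell^2v|\eta|\le3\ell\eta^2+121\ell^3v^2 .
\]
The whole bound is at most $-\ell-1/k+(121\ell^3+81\ell^2-\frac78c)v^2$. The choice of $c$ gives \eqref{eq:claim}.

\emph{Case 2: $|\eta|>\frac1{16}$.} On $|\xi|\le\varepsilon$ we have $\frac1{32}\le|y|\le\frac18$. By \eqref{eq:Q},
\[
(1-2\xi-2y)Q(y)\ge\ell(1+2y^2)-4\varepsilon\ell\ge\ell+\ell/1024 .
\]
Since $\frac12\le1-2\xi-2y\le\frac32$, condition \eqref{eq:M} gives
\[
(1-2\xi-2y)b\ge\ell+\ell/1024-\tfrac32|a|v+1/k\ge\ell+v^2+1/k.
\]
This proves \eqref{eq:claim}.

Adding $P(|\xi|>\varepsilon)$ and using \eqref{eq:M} and \eqref{eq:xi}, we obtain
\[
P(\tau<\infty)\le\beta e^{-1/k}e^{-v^2}+\beta e^{-1}(1-e^{-v^2})\le\beta e^{-1/k}\le\beta-\frac{\beta}{2k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:null}
If $k\ge2$ and $\theta_k\le0$, then $E(\tau_k\mid\xi_k,\eta_k)\le4\bar b$ on $|\xi_k|\le\varepsilon$, and
\[
P(\tau_k>T_k)\le(2+e^{\bar b/4})k^{-2}.
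\]
\end{lemma}

\begin{proof}
On $|\xi|\le\varepsilon$ the drift in \eqref{eq:proc} is at most $-\frac14$, which gives the first claim. On that event, $\tau>T_k$ implies $W_k(T_k)-T_k/4>-\bar b$. By the exponential Markov inequality with parameter $\frac14$, this has probability at most $e^{\bar b/4-T_k/32}\le e^{\bar b/4}k^{-2}$. Now add \eqref{eq:xi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Given the past, the difference in Step 4 has distribution $N(\theta_k,2/n_k)$. It exceeds $(1+\theta_0)/2$ with probability at most $\exp\{-n_k(1-\theta_0)^2/16\}=\gamma_k$ if $\theta_k\le\theta_0$. It fails to do so with probability at most $\gamma_k$ if $\theta_k\ge1$. In both versions $\sum_k\gamma_k\le\alpha$, which gives (a) and (c).

Let $\theta_k\ge1$. The probability that treatment $k$ is dropped in Step 3 is at most $\beta-\beta/(2k)$, by Lemma~\ref{lem:power} for $k\ge2$ and trivially for $k=1$. Since $\gamma_k\le\beta/(2k)$, the power is at least $1-\beta$. In the single-recommendation version we must also allow for an earlier rejection. Under the configurations in (b), the errors in Step 4 for treatments $1,\dots,k$ have total probability at most $k\alpha\beta/(2K^2)\le\beta/(2k)$. So (b) holds for that version too.

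In the main version the steps for treatment $k$ do not depend on $K$, so the design is open-ended. Finally, let $\theta_k\le0$ and $k\ge2$. By Lemma~\ref{lem:null} and \eqref{eq:xi}, Steps 2--4 use on average at most $1+4\bar b+Ck^{-2}(T_k+n_k)$ patients, which is bounded in $k$. Treatment 1 uses $1+2n_1$.
\end{proof}

\section*{Web Appendix B\quad Expected sample size of the design}

\begin{lemma}\label{lem:ref}
We have $\sum_{k=2}^KE_G\min(\eta_k^2,1)\le C\log K$.
\end{lemma}

\begin{proof}
Put $A_k=\rho_1+\dots+\rho_k$, so that $1\le A_k\le k$. Join the paths $W_k$ on $[0,\rho_k]$ end to end for $k=1,\dots,K$, and continue with an independent Brownian motion. Given the earlier paths, $\rho_k$ is a stopping time for $W_k$. The result is therefore a standard Brownian motion $V$, and under $H_G$ we have $\eta_k=V(A_{k-1})/A_{k-1}$.

For $k\ge2$ and $t\in[A_{k-1},A_k]$ we have $t\le2A_{k-1}$, so $\eta_k^2\le4t^{-2}\sup_{s\le t}V(s)^2$. By Doob's inequality,
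\[
\sum_{k=2}^KE_G(\rho_k\eta_k^2)\le4\int_1^Kt^{-2}E\sup_{s\le t}V(s)^2\,dt\le16\log K .
\]
Under $H_G$, $\rho_k$ is the smaller of $1$ and the time at which $W_k(t)-(\eta_k+\frac12)t$ reaches $-\ell/2$. If $\min_{t\le1}W_k(t)>-\ell/4$, then
\[
\rho_k\ge\frac{\min(1,\ell/4)}{1+|\eta_k|}.
\]
That event is independent of $\eta_k$ and has a fixed positive probability. Hence $E_G(\rho_k\mid\eta_k)\ge c_1/(1+|\eta_k|)$ for a constant $c_1>0$. Since $\min(\eta^2,1)\le2\eta^2/(1+|\eta|)$, the sum in the lemma is at most $(32/c_1)\log K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $k\ge2$, and let $Y=\max\{\rho,\min(\tau,T_k)\}$ be the number recruited in Step 3.

Suppose that $|\eta|\le\frac1{16}$ and $|\xi|\le\varepsilon$. Then $\hat\mu+y=\tilde\mu$, so the two boundaries in Step 3 are parallel. As $b\ge\ell/2$, we have $\rho\le\tau$ and hence $Y\le\tau$. The drift in \eqref{eq:proc} is $-(\frac12+\eta)$, so $\tau$ has conditional mean $2b^*/(1+2\eta)$. Because $b^*>0$ for all $\xi$, it follows that for $|\eta|\le\frac1{16}$,
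\begin{align*}
E_G(Y\mathbf 1\{|\xi|\le\varepsilon\}\mid\eta)
&\le\frac{2\{\ell(1+2\eta)+8\ell\eta^2+2\ell^2v+cv^2+2/k\}}{1+2\eta}\\
&\le I+I^2v+C(\eta^2+v^2+1/k).
\end{align*}
Here we used $I=2\ell$ and $2v|\eta|\le v^2+\eta^2$.

For $|\eta|>\frac1{16}$, Lemma~\ref{lem:null} bounds the same conditional expectation by $1+4\bar b\le C\min(\eta^2,1)$. On $|\xi|>\varepsilon$ we use $Y\le T_k$ and \eqref{eq:xi}. Step 4 uses $2n_k$ patients and is reached with probability at most $Ck^{-2}$, by Lemma~\ref{lem:null}. The expected number of patients in Steps 2--4 is therefore at most
\begin{equation}\tag{B.1}\label{eq:arm}
I+I^2v_k+C_0\Big\{v_k^2+\frac1k+E_G\min(\eta_k^2,1)+\frac{T_k+n_k}{k^2}\Big\},
\end{equation}
where $C_0$ depends only on $\ell$, and in particular not on $M$.

We now also require $M\ge C_0/I^2$. Then
\[
\frac I{x_k}-I^2v_k=\frac{I^2(m_k-Ix_k)}{Ix_km_k}\ge I^2Mv_k^2\ge C_0v_k^2 .
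\]
Sum \eqref{eq:arm} over $2\le k\le K$, using this inequality and Lemma~\ref{lem:ref}. In both versions $T_k+n_k\le C(1+\log K)$. Treatment 1 adds $1+2n_1$ patients, and the screening controls add $m_K=Ix_K+M(1+\log K)$. The total is at most $B_K(x)+C(1+\log K)$. Stopping at the first rejection can only reduce it.
\end{proof}

\section*{Web Appendix C\quad Lower bounds for all designs}

Let $H(p)=-p\log p-(1-p)\log(1-p)$. The next lemma is a form of Wald's inequality. We include a proof for the class of designs defined here.

\begin{lemma}\label{lem:wald}
Take any design and two mean vectors $\mu$ and $\mu'$. Let $A$ be the event $\{k\in\D\}$ or its complement, and put $p=P_\mu(A)$ and $p'=P_{\mu'}(A)$. Then
\[
\frac12\sum_{j:\,\mu_j\ne\mu_j'}(\mu_j'-\mu_j)^2E_\mu N_j\ \ge\ p\log(1/p')-H(p).
\]
\end{lemma}

\begin{proof}
We may assume that the left side is finite. Round each $N_j$ up to a multiple $N_j^h$ of $h>0$. For a grid point $t$, the event $A\cap\{N_j^h=t_j\text{ for all }j\}$ is determined by the randomisation and the data up to $t$, and so is the corresponding event for $A^c$. The likelihood ratio of those data is
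\[
L(t)=\exp\sum_j\big\{(\mu_j'-\mu_j)W_j(t_j)-\tfrac12(\mu_j'-\mu_j)^2t_j\big\}.
\]
Write $L=L(N_0^h,\dots,N_K^h)$. Summing over the grid gives $E_\mu(L\mathbf 1_A)\le p'$ and $E_\mu(L\mathbf 1_{A^c})\le1$. Jensen's inequality on $A$ and on $A^c$ gives
\[
E_\mu\log L\le p\log p'+H(p).
\]
Each $N_j^h$ is a stopping time for $W_j$ in the completed filtration that also contains the randomisation and the whole paths of the other arms. Thus $E_\mu W_j(N_j^h)=0$ whenever $\mu_j\ne\mu_j'$. Substitute this in $E_\mu\log L$ and let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Write $\nu_j=E_GN_j$ and $\alpha_k=P_G(k\in\D)$, and put
\[
r_k=2\alpha_k\{\ell+\log(e/\alpha_k)\}.
\]
By (c), $\sum_k\alpha_k\le1$. The function $z\log(e/z)$ is concave and increasing on $[0,1]$, so
\begin{equation}\tag{C.1}\label{eq:r}
\sum_{k=1}^Kr_k\le2(\ell+1+\log K).
\end{equation}

Let $0<\eta\le\theta_0$. Starting from $H_G$, lower the control mean by $\eta$ and raise the mean of treatment $k$ by $1-\eta$. Treatment $k$ now has effect $1$, and every other treatment has effect $\eta\le\theta_0$. By (b), the event $\{k\notin\D\}$ now has probability at most $\beta$. Lemma~\ref{lem:wald} and the bound $H(z)\le z\log(e/z)$ give
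\[
(1-\eta)^2\nu_k+\eta^2\nu_0\ge I-r_k .
\]
Choose
\[
x=\frac{\nu_0}I+\frac1{\theta_0},\qquad\eta=\frac1x .
\]
Then $\eta\le\theta_0$ and $\eta^2\nu_0\le I\eta$. Hence
\begin{equation}\tag{C.2}\label{eq:low}
\nu_k\ge\frac I{1-\eta}-\frac{r_k}{(1-\eta)^2}\ge I+\frac Ix-\frac{r_k}{(1-\theta_0)^2}.
\end{equation}
Summing over $k$ and adding $\nu_0=Ix-I/\theta_0$, we find
\[
E_GN\ge I\Big(K+x+\frac Kx\Big)-\frac I{\theta_0}-\frac{2(\ell+1+\log K)}{(1-\theta_0)^2}.
\]
Finally, $x+K/x\ge2\sqrt K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $\nu_0^{(k)}$ be the expected control size under $H_G$ in the design with $k$ treatments, and put $x_k=\nu_0^{(k)}/I+1/\theta_0$. This sequence is non-decreasing, so it is a schedule. Applying \eqref{eq:low} to treatment $k$ in the design with $k$ treatments gives
\[
\nu_k\ge I+\frac I{x_k}-\frac{r_k}{(1-\theta_0)^2}.
\]
The values of $\nu_k$ and $\alpha_k$ are the same in every later design of the sequence, so \eqref{eq:r} holds for each $K$. Sum over $k\le K$ and add $\nu_0^{(K)}=Ix_K-I/\theta_0$.
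\end{proof}

\section*{Web Appendix D\quad Results for the competing designs}

\begin{proof}[Proof of Proposition~\ref{prop:mams}]
Let $p_k'$ be the probability of recommending treatment $k$ when all effects equal $\theta_0$. Then $\sum_kp_k'\le1$, so $\sum_k\log(1/p_k')\ge K\log K$. Apply Lemma~\ref{lem:wald} with this configuration as $\mu'$, with $\mu$ obtained from it by raising $\theta_k$ to $1$, and with $A=\{k\in\D\}$. Since $N_k\le Js_k$,
\[
\tfrac12(1-\theta_0)^2Js_k\ge(1-\beta)\log(1/p_k')-\log2 .
\]
Under $H_G$ there is no rejection with probability at least $1-\alpha$, so $E_GN\ge(1-\alpha)\sum_ks_k$. Summing the display over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
While $j\ge1$ treatments are open, recruit at rate $1+j^{-1/2}$ to each of them and at rate $1+j^{1/2}$ to the control. Let $Z_k$ accumulate the increments of $S_k$ divided by the first rate, minus the concurrent increments of $S_0$ divided by the second. The reciprocals of the two rates sum to one. Hence, while treatment $k$ is open, $Z_k$ is a Brownian motion with drift $\theta_k$ and unit variance.

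Close treatment $k$ at the time $\zeta_k$ when $Z_k(t)-t/2$ leaves $(-\ell,\log(K/\alpha))$, and reject $H_{0k}$ if it leaves at the upper end. This happens with probability at most $\alpha/K$ if $\theta_k\le0$. The lower end is reached with probability at most $e^{-\ell}=\beta$ if $\theta_k\ge1$. So the design is valid.

Under $H_G$ we have $E_G\zeta_k\le2\ell=I$, and the exponential Markov inequality gives $P_G(\zeta_k>t)\le\min(1,e^{\ell/2-t/8})$. The total recruitment rate is $(1+\sqrt j)^2\le j+3\sqrt j$. By Jensen's inequality,
\[
E_GN\le KI+3\sqrt K\int_0^\infty\min(1,e^{\ell/4-t/16})\,dt=KI+(12\ell+48)\sqrt K.\qedhere
\]
\end{proof}

\end{document}
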